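\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,latexsym,a4wide}
\newtheorem{definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newcommand{\F}{\mathbb{F}}
\title{New Classes of Almost Perfect Nonlinear Partial Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For even $n$ we construct exponentially many CCZ-inequivalent almost perfect nonlinear permutations of a set of $2^n-2^{n/2}$ vectors of $\F_2^n$. They have the Walsh values of the Gold functions, and their graphs differ in a constant fraction of their points from every affine image of the graph of a quadratic or power APN function. They cannot be extended to APN functions on the whole space.
\end{abstract}

\section{Introduction}
Almost perfect nonlinear (APN) functions are the S-boxes that best withstand differential cryptanalysis. A function on $\F_2^n$ is APN exactly when its graph is a Sidon set in $\F_2^{2n}$. Up to a translation, the graph is then a set of parity check columns for a double-error-correcting code \cite{CCZ}.

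Budaghyan, Carlet and Pott \cite{BCP} applied affine maps to the graphs of the Gold functions and obtained APN polynomials that are EA-inequivalent to power functions. They asked for APN functions whose graphs are themselves new. Quadratic examples followed quickly \cite{EKP,BCL}. Exponentially many are now known \cite{KZ}, and further families continue to appear \cite{GK2,Cal}. Nevertheless, every known infinite family is CCZ-equivalent to quadratic functions or to power functions (see \cite{Ko}), and the one known function outside these two types has $n=6$ \cite{BL,EP}. The only known APN permutation in even dimension also has $n=6$ \cite{BDMW}.

Little is gained by allowing the function to be undefined on a vanishing fraction of its inputs, or even by not asking for a graph at all. To our knowledge, conics \cite{Na} are the only further known source of Sidon sets with $(1+o(1))2^n$ points in $\F_2^{2n}$.

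In this paper we give a source of a different kind. Let $n=2m$, let $K=\F_{2^m}$, and let $h(Y)=Y^3+pY+r$ be irreducible over $K$. We show that
$$(x,w)\longmapsto\Big(\frac{h(w/x)}{x},\ \frac wx\Big)$$
is an APN permutation of $K^*\times K$, with Walsh values in $\{0,\pm2^{n/2},\pm2^{n/2+1}\}$. It does not arise from any APN function on $\F_2^n$, or from a conic, by affine maps and the removal or alteration of $o(2^n)$ points. The construction starts from Carlet's method \cite{C}, which reduces the APN property of $(xy,G(x,y))$ to that of the restrictions of $G$ to lines. In earlier applications \cite{C,ZP,Ta} these restrictions are equivalent to Gold functions. We give $G$ a pole, so that on all lines outside one parallel class it becomes the inverse function.

This settles the asymptotic form of the question, but it falls short of the exact form. A fraction $2^{-n/2}$ of the inputs is missing, and we prove that it cannot be filled in. For functions defined everywhere, both problems recalled above remain open.

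Section 2 fixes the terminology and states the results that we quote. Section 3 gives two tools for comparing partial functions under CCZ-equivalence. The construction is carried out in Section 4. In Section 5, Theorem 1 presents the permutations and their Walsh values, Theorem 2 separates them from all APN functions and conics, and Theorem 3 classifies them up to CCZ-equivalence.

\section{Almost perfect nonlinear functions and Sidon sets}
A subset of $\F_2^t$ is a \emph{Sidon set} if no four distinct elements of it have sum zero. It is \emph{maximal} if no larger Sidon set contains it; see \cite{CP} for background.

A \emph{partial function} is a map $F:D\to\F_2^n$ with $D\subseteq\F_2^n$. Its \emph{graph} is $G_F=\{(x,F(x)):x\in D\}$. We call $F$ \emph{almost perfect nonlinear} if, for all $a\ne0$ and all $b$, at most two elements $x$ satisfy
$$x\in D,\qquad x+a\in D,\qquad F(x)+F(x+a)=b.$$
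This holds if and only if $G_F$ is a Sidon set. The \emph{Walsh values} of $F$ are the numbers
$$\lambda_F(u)=\sum_{P\in G_F}(-1)^{u\cdot P},\qquad u\in\F_2^{2n},\ u\ne0.$$
For even $n$, the Walsh values of the Gold APN functions are $0,\pm2^{n/2},\pm2^{n/2+1}$.

The size of $D$ matters. If $D$ is a hyperplane, one may take an APN function in $n-1$ variables and append an arbitrary coordinate. We are concerned with the range $|D|=(1-o(1))2^n$. Table 1 lists the infinite families of Sidon sets of this size that we know of.

\begin{center}\small
Table 1\\[1mm]
Infinite families of Sidon sets with $(1+o(1))2^n$ points in $\F_2^{2n}$.\\[2mm]
\begin{tabular}{|l|c|c|}
\hline
Family & Size & See\\
\hline\hline
Graphs of APN power functions & $2^n$ & \cite{Ny,Ko}\\
\hline
Graphs of quadratic APN functions & $2^n$ & \cite{BCL,C,ZP,Ta,GK2,Cal}\\
\hline
Hyperbolas and ellipses over $\F_{2^n}$ & $2^n-1$ to $2^n+2$ & \cite{Na}\\
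\hline
This paper, $n$ even & $2^n-2^{n/2}$ & Theorem 1\\
\hline
\end{tabular}
\end{center}

From now on $n=2m$ with $m\ge3$, $q=2^m$ and $K=\F_q$. We write $tr$ for the absolute trace of $K$ and identify $\F_2^n$ with $K^2$. For $b\neq0$ the function $tr(bx^{q-2})$ has algebraic degree $m-1\ge2$. Hence
\begin{equation}\label{inv}
\text{for } b\ne0,\ tr(b/x)\text{ does not agree on }K^*\text{ with any $\F_2$-linear function.}
\end{equation}
We use three classical facts.

\medskip\noindent
\textbf{(F1)} Let $R\in K(Y)$ have degree at most 3 and a pole of odd order. Then the curve $T^2+T=R(Y)$ is absolutely irreducible of genus at most 2. The Hasse--Weil bound \cite{St} gives $|\sum(-1)^{tr(R(y))}|\le4\sqrt q+1$, where the sum is over the $y\in K$ that are not poles. Consequently, at least $(q-4\sqrt q-4)/2$ of these $y$ satisfy $tr(R(y))=0$.

\medskip\noindent
\textbf{(F2)} A smooth cubic surface in $\mathbb P^3$ over $\F_q$ has $q^2+tq+1$ rational points, where $t$ is an integer with $-2\le t\le7$ (\cite[Chapter IV]{Ma}, \cite[Section 2.3.3]{Se}).

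\medskip\noindent
\textbf{(F3)} If $m\ne6$, there is a prime $\ell$ such that $2$ has order $m$ modulo $\ell$ \cite{Zs}.

\section{CCZ-equivalence of partial functions}
The equivalence of \cite{CCZ,BCP} involves only graphs, so it applies to partial functions without change.

\begin{definition}
Partial functions $F$ and $F'$ are \emph{CCZ-equivalent} if an affine permutation of $\F_2^{2n}$ maps $G_F$ onto $G_{F'}$.
\end{definition}

This relation preserves the APN property, the size of the domain and the absolute Walsh values.

Our first tool shows that a Sidon set is far from others. For a Sidon set $S$ and a point $v\notin S$, let $N_S(v)$ be the number of $P\in S$ such that $v+P$ is a sum of two points of $S$. For the graph of $x^3$, a count of this kind was made in \cite{RRW}.

\begin{Proposition}\label{cover}
Let $S$ be a Sidon set and $v\notin S$. Then $S\cup\{v\}$ is a Sidon set if and only if $N_S(v)=0$. Every Sidon set containing $v$ omits at least $N_S(v)/3$ points of $S$.
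\end{Proposition}
\emph{Proof.} Three points of $S$ with sum $v$ are distinct, because $v\notin S$. This gives the first claim. Two such triples with a common point are equal, because $S$ is a Sidon set. So there are exactly $N_S(v)/3$ triples with sum $v$, and they are pairwise disjoint. A Sidon set containing $v$ omits a point of each. \hfill$\Box$\\

The second tool is the Sylow argument used for APN functions in \cite{Yo,GK}. We write $Aut(S)$ for the group of affine permutations that preserve $S$.

\begin{Proposition}\label{sylow}
Let $\ell$ be a prime and let $H$ be a subgroup of $Aut(S)\cap Aut(S')$. Suppose that $H$ is a Sylow $\ell$-subgroup of its normalizer in $Aut(S')$. If some affine permutation maps $S$ onto $S'$, then so does one that normalizes $H$.
\end{Proposition}
\emph{Proof.} A proper subgroup of a finite $\ell$-group is properly contained in its normalizer in that group. Therefore $H$ is a Sylow $\ell$-subgroup of $Aut(S')$. If $\varphi(S)=S'$, then $\varphi H\varphi^{-1}$ is another one. By Sylow's theorem, $g\varphi$ normalizes $H$ for some $g\in Aut(S')$. \hfill$\Box$

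\section{The bivariate construction with a pole}
Four distinct elements of $K$ with sum zero have the form $x,\ x+s,\ x+t,\ x+s+t$. Their third elementary symmetric function is $e=st(s+t)\ne0$. Calling them $x_1,\dots,x_4$, we have
\begin{equation}\label{sums}
\sum x_j^2=0,\qquad \sum x_j^3=e\ne0,\qquad \sum\frac1{x_j}=\frac{e}{x_1x_2x_3x_4}\ne0,
\end{equation}
where the last formula requires all $x_j\neq0$.

\begin{Proposition}\label{main}
Let $L:K^4\to K$ be an $\F_2$-linear map such that
\begin{equation}\label{adm}
L(z,zb,zb^2,zb^3)\ne0\quad\text{and}\quad L(0,0,0,z)\ne0\qquad\text{for all } z\in K^*,\ b\in K.
\end{equation}
Then the partial function
$$F(x,y)=\Big(xy,\ L\Big(\frac1x,\frac yx,\frac{y^2}x,\frac{y^3}x\Big)\Big),\qquad (x,y)\in K^*\times K,$$
is APN.
\end{Proposition}
\emph{Proof.} Let $(x_j,y_j)$, $1\le j\le4$, be distinct points of $K^*\times K$ with
$$\sum x_j=\sum y_j=\sum x_jy_j=0.$$
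We must show that the second coordinates of the $F(x_j,y_j)$ have nonzero sum. The four points form a coset of the $\F_2$-space spanned by two vectors $(s,s')$ and $(t,t')$, and $\sum x_jy_j=st'+s't$. So these vectors are proportional over $K$, and the points lie on a line of the plane $K^2$.

Suppose that the line is $x=c$. The $y_j$ are then distinct. By (\ref{sums}) and (\ref{adm}), the sum in question is $L(0,0,0,c^{-1}\sum y_j^3)\ne0$.

Otherwise the line is $y=ax+b$ and the $x_j$ are distinct. On this line,
$$\Big(\frac1x,\frac yx,\frac{y^2}x,\frac{y^3}x\Big)=\frac1x\,(1,b,b^2,b^3)+(0,\ a,\ a^2x,\ ab^2+a^2bx+a^3x^2).$$
The last vector is an $\F_2$-affine function of $x$, so it sums to zero over the four points. The sum in question is therefore $L(z,zb,zb^2,zb^3)$ with $z=\sum1/x_j\ne0$. It is nonzero by (\ref{adm}). \hfill$\Box$\\

\noindent\textbf{Remark 1} Condition (\ref{adm}) says that $L$ has no nonzero root on the cone over the twisted cubic. By Carlet's method \cite{C}, the same condition makes the quadratic function $(xy,L(x^3,x^2y,xy^2,y^3))$ APN. Thus each of these quadratic functions has a companion with a pole. For instance, the family of Zhou and Pott \cite{ZP} provides $L(z_0,\dots,z_3)=cz_0^{2^j}+z_3$, with $m,j$ even and $c$ a non-cube. The family of Taniguchi \cite{Ta} provides $L=z_0^4+pz_1^2+rz_3$, with $Y^3+pY+r$ irreducible. \hfill$\Diamond$\\

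In the rest of the paper $L$ is linear over $K$. Let $h(Y)=Y^3+pY+r$ be irreducible over $K$, so that $r\ne0$. Every monic cubic has exactly one translate without a quadratic term, so there are $(q^2-1)/3$ choices of $h$. The map $L=rz_0+pz_1+z_3$ satisfies (\ref{adm}). Hence
$$S_h=\Big\{\Big(x,\ y,\ xy,\ \frac{h(y)}x\Big):x\in K^*,\ y\in K\Big\}\subset K^4$$
is a Sidon set with $q^2-q$ points. We write $(x,y,w,z)$ for the coordinates of $K^4$. The identity
\begin{equation}\label{line}
\frac{h(ax+b)}x=\frac{h(b)}x+a(b^2+p)+a^2bx+a^3x^2
\end{equation}
shows that $Aut(S_h)$ contains the maps
$$\rho_s(x,y,w,z)=\big(x,\ y+sx,\ w+sx^2,\ z+s(y^2+p)+s^2w+s^3x^2\big),\qquad s\in K.$$
It also contains the maps
$$\tau_\mu(x,y,w,z)=(\mu x,\ y,\ \mu w,\ z/\mu),\qquad\mu\in K^*.$$

\begin{Proposition}\label{diff}
Let $(\alpha,\beta,\gamma,\delta)\in K^4$ with $\alpha\ne0$, and put
$$b=\beta+\gamma/\alpha,\qquad E=\alpha^2\delta+\beta^2\gamma.$$
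Then $(\alpha,\beta,\gamma,\delta)$ is a sum of two points of $S_h$ if and only if $E\ne0$ and $tr(\alpha h(b)/E)=0$.
\end{Proposition}
\emph{Proof.} Consider the points of $S_h$ above $(x,y)$ and $(x+\alpha,y+\beta)$, where $x=\alpha t$ and $t\notin\{0,1\}$. Their third coordinates have sum $\gamma$ if and only if $y=ax+b$ with $a=\beta/\alpha$. In that case, by (\ref{line}), their fourth coordinates have sum
$$\frac{\alpha h(b)}{x(x+\alpha)}+a^2b\alpha+a^3\alpha^2=\frac{h(b)}{\alpha(t^2+t)}+\frac{\beta^2\gamma}{\alpha^2}.$$
This equals $\delta$ if and only if $E(t^2+t)=\alpha h(b)$. Since $h(b)\ne0$, this equation is solvable exactly under the stated conditions, and its solutions are not $0$ or $1$. \hfill$\Box$

\section{New cases of APN partial permutations}
\begin{Theorem}\label{thm1}
Let $h(Y)=Y^3+pY+r$ be irreducible over $K=\F_{2^m}$. Then
$$F_h(x,w)=\Big(\frac{h(w/x)}x,\ \frac wx\Big)$$
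is an APN permutation of $K^*\times K$. All its Walsh values lie in $\{0,\pm2^m,\pm2^{m+1}\}$.
\end{Theorem}
\emph{Proof.} Since $h$ has no root in $K$, the map $F_h$ takes $K^*\times K$ into itself. Its inverse is $(z,y)\mapsto(h(y)/z,\ yh(y)/z)$. Its graph is $\{(x,w,z,y):(x,y,w,z)\in S_h\}$, so $F_h$ is APN by Proposition \ref{main}.

The Walsh values are the sums
$$W=\sum_{x\in K^*,\,y\in K}(-1)^{tr(ax+by+cxy+dh(y)/x)},\qquad(a,b,c,d)\ne0.$$
Suppose first that $d=0$. If $(b,c)\ne(0,0)$, the sum over $y$ vanishes for all but at most one $x$, so $W\in\{0,\pm q\}$. If $b=c=0$, then $W=-q$.

Now let $d\ne0$. For $\nu\in K$, consider the cubic surface $V_\nu\subset\mathbb P^3$ defined by
$$\Phi=X(T^2+TZ+\nu Z^2)+aX^2Z+bXYZ+cX^2Y+d(Y^3+pYZ^2+rZ^3)=0.$$
A rational point with $Z=1$ has $X\ne0$, because $h$ has no root in $K$. These points are therefore the solutions of
$$t^2+t+\nu=ax+by+cxy+dh(y)/x,\qquad x\neq0,$$
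and their number is $q^2-q+(-1)^{tr(\nu)}W$. On $Z=0$ the equation becomes $XT^2+cX^2Y+dY^3=0$. It has $q$ solutions with $X=1$ and one projective solution with $X=0$. Thus
\begin{equation}\label{count}
|V_\nu(K)|=q^2+1+(-1)^{tr(\nu)}W.
\end{equation}

We claim that $|V_\nu(K)|=q^2+kq+1$ for an integer $k\ge-2$. If $V_\nu$ is smooth, this is (F2). The partial derivatives of $\Phi$ are
\begin{align*}
\Phi_T&=XZ, & \Phi_X&=T^2+TZ+\nu Z^2+bYZ,\\
\Phi_Y&=bXZ+cX^2+d(Y^2+pZ^2), & \Phi_Z&=XT+aX^2+bXY+drZ^2.
\end{align*}
At a singular point with $X=0$, the vanishing of $\Phi_Z$, $\Phi_Y$, $\Phi_X$ would give in turn $Z=0$, $Y=0$, $T=0$, which is impossible. So a singular point has $X=1$, $Z=0$, $T=0$ and $Y^2=c/d$. In particular it is rational. It has multiplicity exactly two, because of the term $XT^2$.

If there is such a point, move it to $(0:0:0:1)$. The equation then takes the form
$$X_3Q(X_0,X_1,X_2)+C(X_0,X_1,X_2)=0,$$
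with $Q$ a nonzero quadratic form and $C$ a cubic form. Let $n_1\in\{1,q+1,2q+1\}$ be the number of rational points of the conic $Q=0$, and let $n_2$ of them satisfy $C=0$. Then
$$|V_\nu(K)|=1+(q^2+q+1-n_1)+qn_2.$$
So the claim holds in this case too.

Applying the claim and (\ref{count}) once with $tr(\nu)=0$ and once with $tr(\nu)=1$, we find that $W/q$ and $-W/q$ are both integers not smaller than $-2$. \hfill$\Box$\\

We identify the graph of $F_h$ with $S_h$. The next theorem shows that it is not close to any of the earlier families in Table 1.

\begin{Theorem}\label{thm2}
Let $m\ge5$ and $v_0=(0,\sqrt p,0,0)$. Every Sidon set in $K^4$ that is not contained in $S_h\cup\{v_0\}$ omits at least
$$\frac{(q-2)(q-4\sqrt q-4)}6=\Big(\frac16-o(1)\Big)2^n$$
points of $S_h$. This applies in particular to every affine image of the graph of an APN function on $\F_2^n$, of a hyperbola or of an ellipse. The set $S_h$ is a maximal Sidon set for $m$ even, and $S_h\cup\{v_0\}$ is a maximal Sidon set for $m$ odd.
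\end{Theorem}
\emph{Proof.} Write $N=N_{S_h}$ and $B=(q-4\sqrt q-4)/2$. Note that $B>0$ for $q\ge32$. We first prove that
\begin{equation}\label{bound}
N(v)\ge(q-2)B\qquad\text{for all } v=(x_0,y_0,w_0,z_0)\notin S_h\cup\{v_0\}.
\end{equation}
For this we apply Proposition \ref{diff} to
$$(\alpha,\beta,\gamma,\delta)=v+\Big(x,\ y,\ xy,\ \frac{h(y)}x\Big)$$
and count the pairs $(x,y)$ for which $R=\alpha h(b)/E$ is defined and has trace zero.

\emph{Case 1: $x_0\ne0$.} The number $N(v)$ is invariant under $Aut(S_h)$. Applying $\rho_{y_0/x_0}$ and $\tau_{1/x_0}$, we may assume that $x_0=1$ and $y_0=0$. Fix $x\notin\{0,1\}$. Then $\alpha=x+1$ and $b=(y+w_0)/\alpha$, and we have
\begin{align*}
xE&=y^3+xw_0y^2+p\alpha^2y+\alpha^2(r+z_0x),\\
\alpha^3h(b)&=(y+w_0)^3+p\alpha^2(y+w_0)+r\alpha^3.
\end{align*}
Both are monic cubics in $y$, and the second is irreducible over $K$. Suppose that they are equal. The coefficients of $y^2$ give $w_0=0$, and the constant terms then give $z_0=r$. But $(1,0,0,r)$ lies in $S_h$. So the two cubics are coprime.

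Hence $R$ is a rational function of degree 3 in $y$. Its pole orders add up to 3, so one of them is odd. By (F1), each of the $q-2$ values of $x$ contributes at least $B$ pairs.

\emph{Case 2: $x_0=0$.} Now $\alpha=x$, the element $b=y_0+w_0/x$ does not depend on $y$, and
$$E=w_0y^2+x(p+y_0^2)y+rx+z_0x^2+w_0y_0^2.$$
If $y_0^2\ne p$, then for each $x\neq 0$ the polynomial $E$ is nonconstant and separable in $y$, so $R$ has a simple pole. If $y_0^2=p$ and $w_0\ne0$, then $R$ has a simple pole as a function of $y^2$, and $y^2$ runs over $K$ together with $y$. In both situations (F1) gives $N(v)\ge(q-1)B$.

It remains to treat $y_0^2=p$ and $w_0=0$. Then $h(b)=h(y_0)=r$, so
\begin{equation}\label{last}
R=\frac r{r+z_0x}.
\end{equation}
As $v\neq v_0$, we have $z_0\ne0$. When $x$ runs over $K^*\setminus\{r/z_0\}$, the value $R$ runs over $K\setminus\{0,1\}$. Therefore $N(v)\ge q(q/2-2)$. This proves (\ref{bound}).

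The first assertion now follows from Proposition \ref{cover}. The graphs and conics in the statement have at least $q^2-1$ points, so they are not contained in $S_h\cup\{v_0\}$, which has $q^2-q+1$ points.

Finally, for $v=v_0$ formula (\ref{last}) gives $R=1$ at every point of $S_h$. So $N(v_0)=0$ if $m$ is odd and $N(v_0)=q^2-q$ if $m$ is even. Together with (\ref{bound}) and Proposition \ref{cover}, this proves the statements on maximality. \hfill$\Box$\\

Different cubics $h$ give different permutations, apart from an obvious exception.

\begin{Theorem}\label{thm3}
Let $m\ge3$ and $m\ne6$. Let $h=Y^3+pY+r$ and $h'=Y^3+p'Y+r'$ be irreducible over $K$. Then $F_h$ and $F_{h'}$ are CCZ-equivalent if and only if
\begin{equation}\label{eq}
p'=\beta^2p^\theta,\qquad r'=\beta^3r^\theta
\end{equation}
for some $\beta\in K^*$ and some automorphism $\theta$ of $K$. In particular, Theorem \ref{thm1} gives at least $(2^m+1)/(3m)$ CCZ-classes.
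\end{Theorem}
\emph{Proof.} If (\ref{eq}) holds, then $S_h$ is mapped onto $S_{h'}$ by
$$\sigma_{\beta,\theta}(x,y,w,z)=(x^\theta,\ \beta y^\theta,\ \beta w^\theta,\ \beta^3z^\theta).$$

For the converse, choose $\ell$ as in (F3). Let $M$ be the Sylow $\ell$-subgroup of $K^*$ and put $H=\{\tau_\mu:\mu\in M\}$. The group $M$ lies in no proper subfield, so it spans $K$ over $\F_2$.

\medskip\noindent
\emph{Claim.} If an affine permutation $\varphi$ normalizes $H$ and maps $S_h$ onto $S_{h'}$, then $\varphi=\tau_\alpha\circ\sigma_{\beta,\theta}$ for some $\alpha\in K^*$ and some $\beta,\theta$ satisfying (\ref{eq}).

\medskip
The fixed points of $H$ form the $y$-axis. The images of the maps $\tau_\mu+\mathrm{id}$, $\mu\in M$, span the complementary subspace $U=\{y=0\}$. So $\varphi$ preserves the $y$-axis, and its linear part preserves $U$. Thus $\varphi$ acts on the coordinate $y$ by an affine permutation $\pi$, and on the coordinates $(x,w,z)$ of $U$ by an $\F_2$-linear permutation $\Lambda$.

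For each $y$, the map $\Lambda$ takes the set $\{(x,xy,h(y)/x):x\in K^*\}$ onto the corresponding set for $h'$ and $\pi(y)$. By (\ref{inv}), the $\F_2$-span of the former set is
$$U_y=\{(x,xy,z):x,z\in K\}.$$
Hence $\Lambda(U_y)=U_{\pi(y)}$. It follows that $\Lambda$ preserves the intersection of all the $U_y$, which is the $z$-axis. Let $A$ be the map induced by $\Lambda$ on the quotient of $U$ by the $z$-axis, with coordinates $(x,w)$.

There is an integer $e$ with $\varphi\tau_\mu\varphi^{-1}=\tau_{\mu^e}$ for all $\mu\in M$. On the quotient, $\tau_\mu$ is multiplication by $\mu$. Since $M$ spans $K$, conjugation by $A$ induces an automorphism $\theta$ of the field of scalars $K$. So $A$ is $\theta$-semilinear, and $\mu^\theta=\mu^e$ for $\mu\in M$. On the $z$-axis, $\tau_\mu$ is multiplication by $\mu^{-1}$, so $\Lambda$ is $\theta$-semilinear there as well.

The map $A$ permutes the $q$ lines $w=yx$, so it fixes the remaining line $x=0$. Altogether,
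$$\Lambda(x,w,z)=\big(\alpha x^\theta,\ \alpha(\beta w^\theta+\varepsilon x^\theta),\ \kappa z^\theta+J(x,w)\big),\qquad\pi(y)=\beta y^\theta+\varepsilon,$$
where $\alpha,\beta,\kappa\in K^*$, $\varepsilon\in K$, and $J$ is $\F_2$-linear. The condition $\varphi(S_h)=S_{h'}$ now reads
$$\frac{\alpha\kappa\, h(y)^\theta+h'(\beta y^\theta+\varepsilon)}{\alpha x^\theta}=J(x,xy)\qquad\text{for all }x\in K^*,\ y\in K.$$
For fixed $y$, the right side is $\F_2$-linear in $x$. By (\ref{inv}) both sides vanish. Thus $J=0$ and $h'(\beta y^\theta+\varepsilon)=\alpha\kappa\, h(y)^\theta$ for all $y$. As $q>3$, we may compare the coefficients of these cubics in $y^\theta$. This gives $\alpha\kappa=\beta^3$, $\varepsilon=0$ and (\ref{eq}). The claim is proved.

\medskip
Apply the claim with $h$ replaced by $h'$. It shows that the normalizer of $H$ in $Aut(S_{h'})$ consists of maps $\tau_\alpha\circ\sigma_{\beta,\theta}$, and that $\beta^3=1$ whenever $\theta$ is the identity. So the order of this normalizer divides $3m(q-1)$. Since $\ell\equiv1\pmod m$, we have $\ell>m\ge3$, and $\ell$ does not divide $3m$. Hence $H$ is a Sylow $\ell$-subgroup of its normalizer. If $F_h$ and $F_{h'}$ are CCZ-equivalent, Proposition \ref{sylow} and the claim now give (\ref{eq}).

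There are $(q^2-1)/3$ polynomials $h$, and by (\ref{eq}) each class contains at most $m(q-1)$ of them. This gives the lower bound. \hfill$\Box$\\

\noindent\textbf{Remark 2} The quadratic functions attached to the same cubics by Remark 1 are all equivalent to each other. Indeed, $GL(2,K)$ is transitive on irreducible binary cubic forms up to scalars, and it preserves $xy$ up to a scalar and $\F_2$-linear terms. Introducing the pole thus turns a single class into exponentially many. \hfill$\Diamond$

\section{Conclusion}
In every large even dimension there are exponentially many inequivalent APN permutations of all but a fraction $2^{-n/2}$ of the space. They have the Walsh values of the Gold functions, and they are far from quadratic APN functions, APN power functions and conics. These three types therefore do not account for all Sidon sets with $(1+o(1))2^n$ points in $\F_2^{2n}$, even approximately. By Theorem \ref{thm2}, our examples do not extend to APN functions on $\F_2^n$. We leave two problems:\\
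- finding families with the same properties for odd $n$, with Walsh values $0,\pm2^{(n+1)/2}$;\\
- finding families, far from the three earlier types, in which the number of missing inputs is $o(2^{n/2})$, or even zero.

\end{document}
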